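\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[itemize]{topsep=0pt, leftmargin=2em}
\setlist[enumerate]{topsep=0pt, leftmargin=2em}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}^2}
\newcommand{\df}{\mathrm{d}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title[Genus one minimal $k$-noids via the sinh-Gordon equation]{Genus one minimal $k$-noids in $\mathbb{H}^2\times\mathbb{R}$\\ via the sinh-Gordon equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 53A10; Secondary 53C43}
\keywords{Minimal surfaces, finite total curvature, minimal $k$-noids, sinh-Gordon equation}

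\begin{document}

\begin{abstract}
We give a short proof of a theorem of Castro-Infantes and Manzano: for every $k\geq 3$, the space $\HH\times\R$ contains a $1$-parameter family of properly Alexandrov-embedded minimal surfaces with genus $1$, dihedral symmetry, total curvature $-4k\pi$, and $k$ embedded ends asymptotic to vertical planes. We prescribe the height function explicitly on a rectangular torus and recover the surface from one scalar elliptic equation. Only one period has to be closed, and it is a monotone function of the scale of the height. No Jenkins--Serrin problem or conjugate surface is involved.
\end{abstract}

\maketitle

\section{Introduction}

Complete minimal surfaces with finite total curvature in $\HH\times\R$ are well understood at infinity. By the work of Hauswirth and Rosenberg~\cite{HR}, Hauswirth, Nelli, Sa Earp and Toubiana~\cite{HNST}, and Hauswirth, Menezes and Rodríguez~\cite{HMR}, they are proper, they are conformally compact Riemann surfaces with finitely many punctures, and their ends approach polygons of ideal geodesics. The simplest ends are those asymptotic to a vertical plane $\Gamma\times\R$, where $\Gamma\subset\HH$ is a geodesic. The following examples have $k$ ends of this kind (see~\cite{CR} for a recent account):
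\begin{itemize}
\item Morabito and Rodríguez~\cite{MorRod}, and independently Pyo~\cite{Pyo}, found surfaces of genus $0$ for all $k\geq2$. Those with $k=2$, the horizontal catenoids, are the only examples with two such ends in any genus~\cite{HNST}.
\item Martín, Mazzeo and Rodríguez~\cite{MMR} glued horizontal catenoids to reach any genus, with $k$ sufficiently large.
\item Castro-Infantes and Manzano~\cite{CM} obtained genus $1$ for every $k\geq3$. Their surfaces are analogous to the genus $1$ $k$-noids of $\R^3$ due to Berglund and Rossman~\cite{BR} and Mazet~\cite{Maz}.
\end{itemize}

The purpose of this paper is to give a simpler proof of the main theorem of~\cite{CM}. We obtain it in the following form, which adds an explicit parameter range and the continuity of the family.

\begin{theorem}\label{thm:knoids}
Let $k\geq3$, and define $L_k>0$ by $\cosh(\frac{L_k}{2})\cos(\frac\pi k)=1$. There is a continuous family $\{\Sigma_L\}_{L\geq L_k}$ of pairwise non-congruent, complete, properly Alexandrov-embedded minimal surfaces in $\HH\times\R$ with genus $1$ and $k$ ends. Each $\Sigma_L$ is symmetric about a horizontal plane, is dihedrally symmetric about $k$ vertical planes, and has total curvature $-4k\pi$. Each of its ends is embedded and asymptotic to a vertical plane.
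\end{theorem}

The proof in~\cite{CM} conjugates a $3$-parameter family of Jenkins--Serrin graphs and has two periods to close. This takes several barriers, a blow-up to $\R^3$ and a degeneration to a horizontal catenoid, after which the ends are identified by means of~\cite{HMR}. The same scheme is followed in the survey~\cite{CMT} and in the extension to constant mean curvature~\cite{CS}.

We start instead from the conformal type, a punctured rectangular torus, and from an explicit harmonic function on it that will be the height. Thus the vertical period problem never arises. The horizontal component of the immersion is determined by a solution of the sinh-Gordon equation trapped between $0$ and a Green function. The remaining period is the cosine of the angle between two mirrors, and a planar system of ordinary differential equations shows that it increases with the scale of the height.

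Several ingredients are borrowed. The sinh-Gordon description of minimal surfaces in $\HH\times\R$ can be found in~\cite{HST,HR}. Producing harmonic maps into $\HH$ with a given Hopf differential by solving this equation between barriers is the method of Wan~\cite{Wan} and Wan and Au~\cite{WA}. Lemma~\ref{lem:end} is a simple case of the asymptotic analysis in~\cite{Min,HTTW,HR,HNST}, which we prove directly. The configuration of symmetries, and the idea of moving the angle between the mirrors away from its Euclidean value, come from~\cite{CM}. We also mention that Li, Liu and Xu~\cite{LLX} have constructed harmonic maps into $\HH$ from punctured surfaces with a reflection symmetry, prescribing their asymptotics rather than their Hopf differential.

Section~\ref{sec:preliminaries} recalls the representation of minimal surfaces that we need and describes their ends. Section~\ref{sec:construction} contains the construction and the proof of Theorem~\ref{thm:knoids}.

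\section{Preliminaries}\label{sec:preliminaries}

We regard $\HH$ as a sheet of the hyperboloid $\langle p,p\rangle=-1$ in Minkowski space $\R^{2,1}$, and denote by $t$ the coordinate in the factor $\R$. A minimal immersion of a surface $\Sigma$ into $\HH\times\R$ is \emph{properly Alexandrov-embedded} if $\Sigma$ is the boundary of a $3$-manifold to which it extends as a proper immersion.

Besides the maximum principle and interior elliptic estimates, the only analytic tool we use is the following classical fact~\cite[Ch.~14, \S1]{Tay}. If $T$ is a compact connected Riemannian surface with smooth non-empty boundary, and $\phi\in C^\infty(T\times\R)$ is non-decreasing in its second argument, then
\begin{equation}\label{eqn:dirichlet}
\Delta u=\phi(\cdot,u)\ \text{ in }T,\qquad u=0\ \text{ on }\partial T
\end{equation}
has a unique solution $u\in C^\infty(T)$.

Let $w=\xi+ih$ be a conformal coordinate, and let $\omega$ solve the sinh-Gordon equation
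\begin{equation}\label{eqn:sinh}
\omega_{\xi\xi}+\omega_{hh}=\sinh\omega\cosh\omega.
\end{equation}
The $1$-forms
\[
\sigma_1=\cosh\omega\,\df\xi,\qquad \sigma_2=\sinh\omega\,\df h,\qquad \alpha=*\df\omega=\omega_\xi\,\df h-\omega_h\,\df\xi
\]
satisfy $\df\sigma_1=\alpha\wedge\sigma_2$, $\df\sigma_2=\sigma_1\wedge\alpha$ and $\df\alpha=\sigma_1\wedge\sigma_2$. These are the integrability conditions of the system
\begin{equation}\label{eqn:frame}
\df F=\sigma_1e_1+\sigma_2e_2,\qquad \df e_1=\sigma_1F+\alpha e_2,\qquad \df e_2=\sigma_2F-\alpha e_1
\end{equation}
for a map $F$ into $\HH$ and an orthonormal frame $\{e_1,e_2\}$ along $F$. On a disk, \eqref{eqn:frame} therefore has a unique solution with a given value at one point. Where $\omega\neq0$, the same identities say that the metric $g=\sigma_1^2+\sigma_2^2$ has connection form $\alpha$ and curvature $-1$. Hence any local isometry $F$ from $g$ to $\HH$ solves~\eqref{eqn:frame}, with $e_1$ and $e_2$ defined by the first equation.

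It follows from~\eqref{eqn:frame} that $F_{\xi\xi}+F_{hh}=\cosh(2\omega)F$ is normal to $\HH$, so $F$ is harmonic. The map $X=(F,h)$ induces the conformal metric $g+\df h^2=\cosh^2\omega\,|\df w|^2$. Consequently, \emph{$X$ is a minimal immersion into $\HH\times\R$}.

Given a unit-speed geodesic $\Gamma\subset\HH$, we use Fermi coordinates $(s,v)$, where $\Gamma(s)$ is the nearest point of $\Gamma$ and $v$ is the signed distance to it. A \emph{horizontal graph} over $\Gamma\times\R$ is a surface of the form $v=f(s,t)$.

\begin{lemma}\label{lem:end}
Suppose that~\eqref{eqn:sinh} and~\eqref{eqn:frame} hold on $\{|w|\geq R_0\}$, that $F(\bar w)=F(w)$, and that $\omega\to0$ as $w\to\infty$. Then:
\begin{enumerate}[label=\emph{(\alph*)}]
\item $|\omega|+|\nabla\omega|=O(e^{-|w|})$.
\item Outside a compact set, $X$ is a proper embedding onto a horizontal graph $v=f(s,t)$ over the complement of a bounded subset of a vertical plane $\Gamma\times\R$, and $f\to0$ at infinity.
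\end{enumerate}
\end{lemma}

\begin{proof}
Choose $C$ with $|\omega|\leq Ce^{-|w|}$ on $|w|=R_0$. Since $\Delta e^{-|w|}\leq e^{-|w|}$, and $\Delta|\omega|\geq|\omega|$ where $\omega\neq0$, the function $|\omega|-Ce^{-|w|}$ has no positive maximum. It tends to $0$ at infinity, so it is non-positive. The interior gradient estimate completes (a).

For (b), it suffices by symmetry to estimate $F$ for $h\geq0$. Along the ray $w+i[0,\infty)$, the point $F$ moves with speed $|\sinh\omega|$, and $e_1$ turns with speed $|\omega_\xi|$ relative to parallel transport. As $|w+i\tau|\geq\frac12(|w|+\tau)$, item (a) shows that $(F,e_1)$ traces a curve of length $O(e^{-|w|/2})$ in the unit tangent bundle of $\HH$. Hence it converges to some $(\Gamma(\xi),e(\xi))$ as $h\to+\infty$, uniformly in $\xi$. Passing to the limit in the $\xi$-components of~\eqref{eqn:frame} gives $\Gamma'=e$ and $e'=\Gamma$, so $\Gamma$ is a unit-speed geodesic. The distance from $(F,e_1)(w)$ to $(\Gamma,\Gamma')(\xi)$ is $O(e^{-|w|/2})$, so the Fermi coordinates of $F$ satisfy
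\[
s-\xi\to0,\qquad s_\xi\to1,\qquad v\to0\qquad\text{as }w\to\infty.
\]
Take $R>1$ such that $|s-\xi|<1$ and $s_\xi>0$ outside the square $(-R,R)^2$. There, $s$ is strictly increasing along each horizontal line. This includes the lines interrupted by the square, because $s<0$ to its left and $s>0$ to its right. Thus $w\mapsto(s,h)$ is a proper injective local diffeomorphism whose image omits only a bounded set, which proves (b).
\end{proof}

\section{Construction of genus $1$ $k$-noids}\label{sec:construction}

Fix $k\geq3$. The construction depends on $L\geq L_k$, which gives the conformal type, and on a scale $\lambda>0$. We write $z=x+iy$, and consider the lattice $\Lambda=L\Z+2\pi i\Z$ and the strip $S=\{0<y<\pi\}$. All sums run over $n\in\Z$.

\subsection{The sinh-Gordon construction}\label{subsec:construction}

Define
\[
h=\lambda\sum\frac{\sin y}{\cosh(x-nL)-\cos y},\qquad q=\sum\frac{1}{\cosh(z-nL)-1}.
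\]
The function $h$ is $\Lambda$-periodic, even in $x$, odd in $y$ and positive in $S$. The function $q$ is even and elliptic, with double poles exactly at $\Lambda$, and it is real on the lines $x\in\frac L2\Z$ and $y\in\pi\Z$. Differentiation gives $\df h=\operatorname{Im}(\lambda q\,\df z)$, so away from the zeros and poles of $q$ we have local conformal coordinates $w=\xi+ih$ with $\df w=\lambda q\,\df z$.

Put $x_n=(n+\frac12)L$. Then
\[
q(\tfrac L2+iy)=\sum\frac{\cosh x_n\cos y-1}{(\cosh x_n-\cos y)^2}
\]
is negative at $y=\frac\pi2$, and positive at $y=\frac\pi k$ because $L\geq L_k$. Hence $q$ vanishes at a point
\begin{equation}\label{eqn:beta}
a=\tfrac L2+i\beta,\qquad \tfrac\pi k<\beta<\tfrac\pi2.
\end{equation}
Since $q$ has order two, $a$ and $\bar a$ are its only zeros modulo $\Lambda$, and they are simple. In particular, $\beta$ depends continuously on $L$. The Green function of the cylinder $S/L\Z$ with pole at $a$ is
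\[
G=\frac12\sum\log\frac{\cosh(x-x_n)-\cos(y+\beta)}{\cosh(x-x_n)-\cos(y-\beta)}.
\]
It is also $\Lambda$-periodic, even in $x$, odd in $y$ and positive in $S$. It is harmonic except for singularities $-\log|z-a|$ and $\log|z-\bar a|$ at the zeros of $q$. Therefore $|q|^2e^{2G}$ and $|q|^2e^{-2G}$ are smooth on $\C\setminus\Lambda$ and have no common zero.

We look for a solution of~\eqref{eqn:sinh} of the form $\omega=G-u$. In the coordinate $z$, the equation becomes
\begin{equation}\label{eqn:u}
-\Delta u=\tfrac{\lambda^2}{4}\left(|q|^2e^{2G}e^{-2u}-|q|^2e^{-2G}e^{2u}\right).
\end{equation}

\begin{lemma}\label{lem:pde}
For each $\lambda\geq0$, Equation~\eqref{eqn:u} has a unique $\Lambda$-periodic solution $u\in C^\infty(\C\setminus\Lambda)$ that is odd in $y$ and satisfies $0\leq u\leq G$ in $S$. It is even in $x$, vanishes if $\lambda=0$, and is non-decreasing in $\lambda$ on $S$. It depends continuously on $(L,\lambda)$ for the smooth convergence on compact sets.
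\end{lemma}

\begin{proof}
The right-hand side of~\eqref{eqn:u} is non-increasing in $u$, so the comparison principle holds. Any $u$ as in the statement extends continuously by zero to the whole boundary of $S/L\Z$, puncture included, because $G$ does. This gives uniqueness, and with it the evenness and the case $\lambda=0$. The right-hand side is non-negative when $u\leq G$, so the solution for a given $\lambda$ is a subsolution in $S$ for any larger one. This gives the monotonicity.

For existence, remove from $\C/\Lambda$ a small disk of radius $\varepsilon$ centered at $0$, and let $u_\varepsilon$ solve~\eqref{eqn:u} on the rest with zero boundary values, see~\eqref{eqn:dirichlet}. By uniqueness $u_\varepsilon$ is odd in $y$, so it vanishes on $y=0$ and $y=\pi$. In $S$, the constant $0$ is a subsolution, and $G$ is a solution that tends to $+\infty$ at its poles. Hence $0\leq u_\varepsilon\leq G$ there. To bound $u_\varepsilon$ near $a$, let $C$ be the maximum of $|q|^2e^{2G}$ on the compact set $A=\{G\geq1\}\subset S/L\Z$. We have $-\Delta u_\varepsilon\leq\frac14C\lambda^2$ in $A$ and $u_\varepsilon\leq1$ on $\partial A$, so $u_\varepsilon\leq1+\frac18C\lambda^2y(\pi-y)$ in $A$. Thus $|u_\varepsilon|\leq1+C\lambda^2$ everywhere, and interior estimates yield a subsequence converging to the desired solution as $\varepsilon\to0$. This bound is locally uniform in $(L,\lambda)$, so the same compactness, together with uniqueness, gives the continuity.
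\end{proof}

Let $\lambda>0$. In $S$ we have $0\leq\omega\leq G$, and $\omega\to+\infty$ at $a$, so $\omega>0$ by the strong maximum principle. The function
\[
\mu^2=\lambda^2|q|^2\cosh^2\omega=\tfrac{\lambda^2}{4}\left(|q|^2e^{2G}e^{-2u}+2|q|^2+|q|^2e^{-2G}e^{2u}\right)
\]
is smooth and positive on $\C\setminus\Lambda$. Hence $g=\sigma_1^2+\sigma_2^2=\mu^2|\df z|^2-\df h^2$ is a smooth Riemannian metric on all of $S$: it is positive definite where $q\neq0$ because $\omega>0$, and where $q=0$ because $\df h=0$. As $g$ has curvature $-1$ and $S$ is simply connected, there is a local isometry $F:(S,g)\to\HH$, unique up to isometries of $\HH$.

On a small disk centered at a point of $\partial S\setminus\Lambda$, the system~\eqref{eqn:frame} is smooth and integrable, so $(F,e_1,e_2)$ extends to that disk. The reflection in $\partial S$ changes the signs of $h$ and $\omega$ and preserves $\df\xi$, so it preserves $\sigma_1$, $\sigma_2$ and $\alpha$. By uniqueness for~\eqref{eqn:frame}, the extension is even. Therefore the rules $F(\bar z)=F(z)=F(z+2\pi i)$ extend $F$ smoothly to $\C\setminus\Lambda$, and
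\[
X=(F,h):\C\setminus\Lambda\to\HH\times\R
\]
is a minimal immersion with induced metric $\mu^2|\df z|^2$. It is $2\pi i$-periodic and symmetric about the plane $t=0$.

For $j\in\{0,1\}$, the reflection $z\mapsto jL-\bar z$ preserves $h$ and $g$, so $F(jL-\bar z)=M_jF(z)$ for some isometry $M_j\neq\mathrm{id}$ of $\HH$. This isometry fixes the image of the segment $\{x=\frac{jL}2\}\cap S$, which is orthogonal to $e_1$ since $\df\xi$ vanishes along the segment. Thus $M_j$ is the reflection in the geodesic $\HH\cap n_j^\perp$, where $n_j=e_1(\frac{jL}2+i\pi)$. Composing the two symmetries, we get
\begin{equation}\label{eqn:monodromy}
F(z+L)=M_1M_0F(z).
\end{equation}
We define the \emph{period} as $\mathcal P(L,\lambda)=\langle n_0,n_1\rangle$. If $\mathcal P=\cos\frac\pi k$, then the two geodesics meet at an angle $\frac\pi k$, and $M_1M_0$ is a rotation of order $k$.

\subsection{Solving the period problem}\label{subsec:period}

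The period can be read along the line $y=\pi$, where we set
\[
\rho(x)=-q(x+i\pi)=\sum\frac{1}{\cosh(x-nL)+1},\qquad \kappa(x)=-\omega_y(x+i\pi).
\]
Since $0<\omega\leq G$ in $S$ and both functions vanish on this line, Hopf's boundary lemma gives
\[
0<\kappa(x)\leq-G_y(x+i\pi)=\sum\frac{\sin\beta}{\cosh(x-x_n)+\cos\beta}.
\]
By Lemma~\ref{lem:pde}, $\kappa$ is non-increasing in $\lambda$, and it equals $-G_y$ when $\lambda=0$. Both series are even and $L$-periodic, so their integrals over $[0,\frac L2]$ are half the integrals of a single term over $\R$. We obtain
\begin{equation}\label{eqn:integrals}
\int_0^{L/2}\rho\,\df x=1,\qquad \int_0^{L/2}\kappa\,\df x\leq\beta,\quad\text{with equality if }\lambda=0.
\end{equation}

\begin{lemma}\label{lem:period}
The period $\mathcal P$ is continuous in $(L,\lambda)$ and strictly increasing in $\lambda$. Moreover,
\[
\lim_{\lambda\to0}\mathcal P(L,\lambda)=\cos\beta,\qquad \lim_{\lambda\to+\infty}\mathcal P(L,\lambda)=+\infty.
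\]
\end{lemma}

\begin{proof}
Along $y=\pi$, the system~\eqref{eqn:frame} reads $F'=-\lambda\rho e_1$, $e_1'=-\lambda\rho F+\kappa e_2$ and $e_2'=-\kappa e_1$. Express the constant unit vector $n_0$ in this moving frame as
\[
n_0=\sinh r\,F+\cosh r\,(\cos\theta\,e_1-\sin\theta\,e_2),\qquad r(0)=\theta(0)=0.
\]
Then $\mathcal P=\cosh r(\frac L2)\cos\theta(\frac L2)$, and the condition $n_0'=0$ becomes
\begin{equation}\label{eqn:ode}
r'=\lambda\rho\cos\theta,\qquad \theta'=\kappa-\lambda\rho\tanh r\sin\theta.
\end{equation}
By Lemma~\ref{lem:pde}, the coefficients are continuous in $(L,\lambda)$ up to $\lambda=0$, and so is $\mathcal P$. For $\lambda=0$ we find $r=0$ and $\theta(\frac L2)=\beta$, which gives the first limit.

We have $\theta\geq0$, because $\theta'=\kappa>0$ whenever $\theta=0$. As long as $\theta<\frac\pi2$, we also have $r\geq0$ and hence $\theta'\leq\kappa$. By~\eqref{eqn:integrals}, it follows that $0\leq\theta\leq\beta<\frac\pi2$ on all of $[0,\frac L2]$. Therefore $r(\frac L2)\geq\lambda\cos\beta$ and $\mathcal P\geq\cosh(\lambda\cos\beta)\cos\beta$, which gives the second limit.

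Monotonicity follows from the usual comparison argument for cooperative systems. Let $(\tilde r,\tilde\theta)$ correspond to $\tilde\lambda>\lambda$, so that $\tilde\kappa\leq\kappa$, and put $D=\tilde r-r$ and $E=\theta-\tilde\theta$. Subtracting the equations~\eqref{eqn:ode} and applying the mean value theorem, we get
\[
D'>c_1E,\qquad E'\geq c_2D-c_3E,\qquad D(0)=E(0)=0,
\]
for bounded functions $c_i\geq0$. Gronwall's inequality, applied to the sum of the negative parts of $D$ and $E$, shows that $D,E\geq0$. Then $D'>0$, so $\tilde r>r$ and $\tilde\theta\leq\theta$ at $x=\frac L2$, whence $\mathcal P(L,\tilde\lambda)>\mathcal P(L,\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:knoids}]
By~\eqref{eqn:beta} we have $\cos\beta<\cos\frac\pi k$, so Lemma~\ref{lem:period} provides a unique $\lambda=\lambda(L)>0$ with $\mathcal P=\cos\frac\pi k$, and $\lambda(L)$ is continuous. By~\eqref{eqn:monodromy}, $X$ descends to
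\[
\Sigma_L=(\C\setminus\Lambda)/(kL\Z+2\pi i\Z),
\]
a torus with $k$ punctures. The immersion is symmetric about $t=0$ and about the $k$ vertical mirrors of the dihedral group generated by $M_0$ and $M_1$. It depends continuously on $L$ once the frame at $z=i\pi$ is fixed. Since $\cosh\frac\pi k\cos\frac\pi k<1$, we have $kL>2\pi$, so different values of $L$ give conformally distinct tori, and hence non-congruent immersions.

The ends are rotated copies of the one at $z=0$. As $q=2z^{-2}+O(1)$ is even, $\lambda q$ has an odd primitive $w=-2\lambda z^{-1}+O(z)$ near $0$. It is real on the real axis, so $\operatorname{Im}w=h$, and it is a coordinate identifying the end with $\{|w|\geq R_0\}$. Moreover, $F(\bar w)=F(w)$ and $|\omega|\leq|G|\to0$ at the puncture. By Lemma~\ref{lem:end}, each end is properly embedded and asymptotic to a vertical plane. In particular, $X$ is proper and $\Sigma_L$ is complete.

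Removing the sets $\{|w|>R\}$ from the $k$ ends leaves a compact surface with Euler characteristic $-k$. By Lemma~\ref{lem:end}(a), the total geodesic curvature of each boundary circle in the metric $\cosh^2\omega\,|\df w|^2$ tends to $2\pi$ as $R\to\infty$. The Gauss curvature $K$ is non-positive by the Gauss equation, so the Gauss--Bonnet formula shows that it is integrable and
\[
\int_{\Sigma_L}K=-2k\pi-2k\pi=-4k\pi.
\]
The one remaining assertion is Lemma~\ref{lem:alexandrov} below.
\end{proof}

\subsection{Alexandrov-embeddedness}\label{subsec:alexandrov}

The surface bounds the region between its upper and lower halves, completed with a half-space behind each end.

\begin{lemma}\label{lem:alexandrov}
The immersion $X:\Sigma_L\to\HH\times\R$ is properly Alexandrov-embedded, and it is not a multiple cover of another immersed surface.
\end{lemma}

\begin{proof}
The map $F$ is a local diffeomorphism in the interior of $\Sigma^+=\{h\geq0\}\subset\Sigma_L$. Hence, whenever a piece of the surface is a horizontal graph $v=f(s,t)$, we have $f_t\neq0$ for $t>0$.

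Apply this to the part $\{h\geq R\}$ of an end, which for large $R$ is a graph over the half-plane $t\geq R$, and choose the sign of $v$ so that $f_t>0$. Since $f\to0$ as $t\to\infty$, $F$ maps this part diffeomorphically onto $\{f(s,R)\leq v<0\}$. Thus the end singles out one of the half-planes bounded by $\Gamma$. No non-trivial rotation preserves a half-plane, so the $k$ embedded ends have different images, and $X$ is not a multiple cover.

At each end, replace $\{h\geq R\}$ by the larger closed region $\{v\geq f(s,R)\}\subset\HH$. We get a surface $\Omega\supset\Sigma^+$ with the same boundary as $\Sigma^+$. The map $F$ extends to $\Omega$ by the inclusions, and $h$ extends continuously with the value $+\infty$ on the added half-planes $\{v\geq0\}$. The extended $F$ is proper: this is clear on the $k$ closed regions, and on the rest of $\Omega$ it holds because $X$ is proper and $h$ is bounded. Therefore the map $Y(p,t)=(F(p),t)$ is proper on
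\[
W=\{(p,t)\in\Omega\times\R:|t|\leq h(p)\}.
\]
The subset $\{|t|=h\}$ is the double of $\Sigma^+$, that is, $\Sigma_L$, and $Y$ restricts to $X$ on it.

Away from $\partial\Sigma^+\times\{0\}$, the set $W$ is a smooth $3$-manifold with boundary $\{|t|=h\}$, and $Y$ is an immersion. Near a point $p\in\partial\Sigma^+$, the surface is a horizontal graph $v=f(s,t)$ over its vertical tangent plane. Here $f$ is even in $t$, and we may again assume that $f_t>0$ for $t>0$. With $(s,h)$ as coordinates on $\Sigma^+$, we have $Y(s,h,t)=(s,f(s,h),t)$ for $|t|\leq h$. This is a homeomorphism from a neighborhood of $(p,0)$ in $W$ onto a neighborhood of $X(p)$ in the smooth domain $\{v\geq f(s,t)\}$. Taking these maps as charts, $W$ becomes a smooth $3$-manifold with boundary $\Sigma_L$, and $Y$ is a proper immersion extending $X$.
\end{proof}

\begin{remark}
In~\cite{CM}, the family is indexed by an angle of the Jenkins--Serrin triangle, and it is left open whether the period problems have a unique solution for each angle. Lemma~\ref{lem:period} gives uniqueness, within our construction, for each conformal type. We do not compare the two parameters, nor do we treat the saddle towers and the surfaces with infinitely many ends that are also obtained in~\cite{CM}.
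\end{remark}

\end{document}
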